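\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textbf{#1}\\}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Optimal Reconstruction of the Geometry\\ of Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the hidden geometry of a sparse random hyperbolic graph can be recovered from the graph alone, and we determine the optimal precision. For every curvature parameter $1/2<\al<1$, every constant average degree and every temperature $0\le T<1$, an algorithm running in time $n^{1+o(1)}$ finds the angles of all but an arbitrarily small fraction of the nodes of the giant component with error $O(n^{-1/2})$, up to a rotation or a reflection. No estimator achieves error $o(n^{-1/2})$ on a positive fraction of the nodes. The reconstruction is accurate at all scales at once. If two nodes have expected degrees of order $w$ and $w'$ and angular distance of order $D/n$, this distance is recovered with error of order $\sqrt{D+w+w'}/n$, which is optimal in all three parameters when $T>0$. In particular, hyperbolic distances beyond the connection radius are recovered up to an additive error that is bounded in probability.
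\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 05C80, 60D05, 62G05, 68W20.

\section{Introduction}

Many \emph{complex networks} are at the same time sparse, scale-free and highly clustered. Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} proposed a hidden hyperbolic geometry as the common cause of these features. In their \emph{random hyperbolic graph}, each node has a radius, which governs how many neighbours it has, and an angle, which governs who they are. When the curvature parameter satisfies $1/2<\al<1$, the model has bounded average degree, a power law degree distribution with exponent in $(2,3)$, non-vanishing clustering and a giant component~\cite{GPP,BFM,BKL}.

In applications the network is observed and the coordinates are not. Bogu\~n\'a, Papadopoulos and Krioukov~\cite{BPK} inferred hyperbolic coordinates for the Internet, and many \emph{embedding algorithms} followed~\cite{PPK,PAK,MTCBC,BFKL,Mercator}. Their accuracy has been assessed by simulation. Theorems that make use of the coordinates, such as those on greedy routing~\cite{BKLMM}, assume that the true ones are given. This leaves a basic question: does a random hyperbolic graph determine its own geometry, and how precisely?

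For the radii, the degrees give an answer. Gassmann~\cite{Gas} proved that ranking the nodes by degree reproduces their ranking by radius up to rank $n^{1/(1+8\al)+o(1)}$, and Lakis, Lengler and Pittet~\cite{LLP} use degrees to estimate the radii of high-degree nodes within $o(1)$. For the angles we know of no consistency result. There are reconstruction theorems for likelihood methods in hyperbolic spaces~\cite{SA,LXZ}, for random geometric graphs~\cite{DMM,DDHM,HJM} and for seriation on a line or a circle~\cite{JS,GIV}, but they concern graphs whose degrees diverge. At bounded degree, partial recovery is known for some locally tree-like models~\cite{EMP}. None of these results applies here.\medskip

\textbf{Main results}. Theorem~\ref{thm:global} shows that the angles can be recovered in almost linear time with error of order $n^{-1/2}$, and that this order cannot be improved. Theorem~\ref{thm:local} shows that the same output is accurate at every smaller scale, down to the spacing $1/n$ between consecutive nodes, and for hubs as well as typical nodes. Theorem~\ref{thm:lower} gives the corresponding lower bounds. No logarithmic factor is lost in any of them.

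Several ingredients of the algorithm are familiar: working from the hubs downwards~\cite{BPK,BFKL}, detecting proximity by common neighbours~\cite{JPW,ACKS,PAK}, comparing graph distances with latent ones~\cite{DMM}, and turning an order into equally spaced positions~\cite{MTCBC,GIV}. The sharp rates come from two further ideas. A randomised peeling of the graph selects a set of \emph{landmarks} that is almost insensitive to the hubs. A single shortest path computation, in which high-degree nodes are very expensive, then orders the landmarks with bounded local error.\medskip

\textbf{Structure of the paper}. Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. The algorithm is described in Section~\ref{sec:algo}. Section~\ref{sec:reg} collects regularity estimates. We show that the landmarks are evenly spread in Section~\ref{sec:fluct} and correctly ordered in Section~\ref{sec:order}. The upper bounds are deduced in Section~\ref{sec:place}, and the lower bounds are proved in Section~\ref{sec:lower}.

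\section{Definition of the model}\label{sec:model}

\subsection{Hyperbolic geometry}

We use polar coordinates in the hyperbolic plane of curvature $-1$. By the law of cosines, the distance $d$ between $(r,\theta)$ and $(r',\theta')$ satisfies
\begin{equation}\label{eq:cos}
\sinh^2\frac d2=\sinh^2\frac{r-r'}2+\sinh r\,\sinh r'\,\sin^2\frac{\theta-\theta'}2 .
\end{equation}

\subsection{The Random Hyperbolic Graph}

Throughout, $\al\in(1/2,1)$, $\nu>0$ and $T\in[0,1)$ are fixed, $n$ is large, and $R=2\log(n/\nu)$. Let $\mu_n$ be the law of a point with uniform angle and independent radius of density $\al\sinh(\al r)/(\cosh(\al R)-1)$ on $[0,R]$. We work with the Poissonised model: the node set $V$ of the graph $G$ is a Poisson process of intensity $n\mu_n$. Given $V$, two nodes $u,v$ at distance $d$ are joined, independently of the other pairs, with probability
\[
p(u,v)=\mathbf 1_{\{d\le R\}}\quad\text{if }T=0,\qquad p(u,v)=\frac1{1+e^{(d-R)/(2T)}}\quad\text{if }T>0 .
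\]
An \emph{estimator} is a possibly randomised function of the graph, given with uniformly random labels, and of the parameters $n,\al,\nu,T$.

To \emph{plant} a node is to add a deterministic point of the disc to $V$ and to draw its edges by the same rule. By the Mecke formula~\cite[Chapter 4]{LP}, the expectation of a sum over tuples of distinct nodes is an integral over planted nodes. All first moment computations below use this formula.

\subsection{Positions and weights}

The \emph{position} and the \emph{weight} of a point $v=(r_v,\theta_v)$ are
\[
x_v=\frac{n\theta_v}{2\pi}\in\TT=\mathbb R/n\mathbb Z,\qquad w_v=e^{(R-r_v)/2}\in[1,n/\nu].
\]
We write $|x-x'|$ for the distance in $\TT$. Unless stated otherwise, distances between nodes refer to their positions. The nodes have intensity $dx\,\omega_n(dw)$, where the formula for the radial density gives
\begin{equation}\label{eq:weights}
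\omega_n([t,\infty))\le t^{-2\al}\quad(t\ge1),\qquad \omega_n([t,2t])\ge c\,t^{-2\al}\quad(1\le t\le\sqrt n).
\end{equation}
Here and below, $c$ and $C$ are positive constants that do not depend on $n$ and may change from line to line. Put $\beta=1/T$ if $T>0$ and $\beta=2$ if $T=0$. Fix $\kappa>0$ with $1+\kappa<\min(\beta,2\al)$.

\begin{lem}\label{lem:kernel}
Let $u,v$ be points of the disc at hyperbolic distance $d$, and let $\zeta=|x_u-x_v|/(\nu w_uw_v)$. Then $e^{(d-R)/2}\ge\zeta$ and $\max(d,R)=R+2\log\max(\zeta,1)+O(1)$. Moreover,
\begin{equation}\label{eq:kernel}
p(u,v)\le\min(1,\zeta^{-\beta}),\qquad\text{and}\qquad p(u,v)\ge1/2\ \text{ if }\zeta\le1/12 .
\end{equation}
\end{lem}

\begin{proof}
With $\phi=\pi|x_u-x_v|/n$, identity~\eqref{eq:cos} reads $\cosh d=\cos^2\!\phi\,\cosh(r_u-r_v)+\sin^2\!\phi\,\cosh(r_u+r_v)$. It gives
\[
2\zeta^2e^R\le\cosh d\le\cosh(r_u-r_v)+\pi^2\zeta^2e^R/2,
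\]
which implies everything except the last claim. If $r_u,r_v\ge1$ and $\zeta\le1/4$, then $d\le R$, because $e^{-1}+\pi^2/16<1$. Raising to $1$ any radius smaller than $1$ multiplies $\zeta$ by at most $e$ in total. Lowering it again preserves the inequality $d\le R$, since a ball of radius $R$ centred in the disc is convex and contains the origin.
\end{proof}

Integrating~\eqref{eq:kernel}, we find that for a planted node of weight $w$, the numbers of unplanted neighbours of weight at least $t\ge1$, and at distance at least $L$, are Poisson variables with means at most
\begin{equation}\label{eq:means}
Cw\,t^{1-2\al}\qquad\text{and}\qquad Cw\,(w/L)^{\kappa}
\end{equation}
respectively. The expected degree lies between $cw$ and $Cw$.

\section{Results}\label{sec:results}

\subsection{Recovery of the Coordinates}

The algorithm of Section~\ref{sec:algo} runs in time $n^{1+o(1)}$ with high probability. It assigns to each node $v$ a point $(\hat r_v,\hat\theta_v)$ of the disc, whose position we denote by $\hat x_v$. Rotations and reflections of the disc do not change the graph, so the angles can only be found up to such a symmetry.

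\begin{thm}\label{thm:global}
For every $\ep>0$ there are constants $c,C>0$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)] With probability at least $1-\ep$, there is an isometry $g$ of the circle such that all but at most $\ep n$ nodes $v$ of the largest component satisfy
\[
|g(\hat\theta_v)-\theta_v|\le Cn^{-1/2}\qquad\text{and}\qquad|\hat r_v-r_v|\le C .
\]
\item[(b)] For any estimator $(\check\theta_v)_{v\in V}$, with probability at least $1-\ep$, there is no isometry $g$ of the circle for which more than $\ep n$ nodes satisfy $|g(\check\theta_v)-\theta_v|\le cn^{-1/2}$.
\end{itemize}
\end{thm}

The parameter $\nu$ is arbitrary, so the average degree may be any positive constant. The restriction $\al<1$ is natural, since for $\al>1$ and $T=0$ there is no giant component~\cite{BFM}.

\subsection{Accuracy at All Scales}

A typical edge spans an angle of order $1/n$, so Theorem~\ref{thm:global} says nothing about the scale at which edges are formed. The next result does. We call a planted node \emph{attached} if it belongs to the largest component of the graph in which no other node is planted.

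\begin{thm}\label{thm:local}
Fix $\gamma>0$. Plant any two nodes $z,z'$ with weights $w,w'\le n^{1-\gamma}$, and let $D=|x_z-x_{z'}|$. On the event that both are attached,
\begin{equation}\label{eq:main}
|\hat x_z-\hat x_{z'}|=D+\OP\big(\sqrt{D+w+w'}\big)\qquad\text{and}\qquad\hat r_z=r_z+\OP(1).
\end{equation}
On the same event, their true and estimated hyperbolic distances $d$ and $\hat d$ satisfy
\begin{equation}\label{eq:dist}
\max(\hat d,R)=\max(d,R)+\OP(1).
\end{equation}
\end{thm}

By~\eqref{eq:weights}, any $\gamma<1-1/(2\al)$ covers, with high probability, all the weights present in the graph. Some condition like attachment is needed: if the only neighbour of $z$ is a hub $z'$, the graph does not tell where $z$ lies within the range of that hub.

Let $P_D$ be the law of the unlabelled graph with two marked planted nodes, of weights $w$ and $w'$, at distance $D$.

\begin{thm}\label{thm:lower}
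\begin{itemize}
\item[(a)] If $T>0$, then for all $w,w'$ and all $D,D'\in[1,n/2]$,
\[
\dTV(P_D,P_{D'})\le C\,\frac{|D-D'|}{\sqrt{D+w+w'}} .
\]
\item[(b)] If $T=0$ and $\ep>0$, then uniformly in $w,w'\le1/\ep$ and $D,D'\in[\ep n,(1/2-\ep)n]$,
\[
\dTV(P_D,P_{D'})\le C_\ep\,\frac{|D-D'|}{\sqrt n}+o(1).
\]
\end{itemize}
\end{thm}

Thus, at positive temperature, distances that differ by a small multiple of the error in~\eqref{eq:main} are statistically indistinguishable. At zero temperature we prove this only at the macroscopic scale, which suffices for Theorem~\ref{thm:global}(b).\medskip

\textbf{Landau notation:} We write $X=\OP(a)$ if for every $\ep>0$ there is $t$ such that $\PP(|X|>ta)\le\ep$ for all large $n$, uniformly in the planted nodes and in the deterministic points or arcs involved. When the bound is claimed on an event, $X$ is multiplied by the indicator of that event.

\section{The Algorithm}\label{sec:algo}

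Set
\[
\delta=(1-\al)/10,\qquad q=\lceil7/\delta\rceil,\qquad Q=2q+30,\qquad m=2Q+3 .
\]
Let $k_0\ge1/\delta$ be a sufficiently large integer, depending only on $\al,\nu,T$. Define $k_{i+1}=\lceil(1+\delta)k_i\rceil$ and $M_i=2^{k_i}$ for all $i\ge0$, so that
\[
M_i^{1+\delta}\le M_{i+1}\le M_i^{1+2\delta}\le M_i^{1.1}.
\]
Let $I$ be the first index with $k_I\ge\sqrt{\log n}$. Then $M_I=n^{o(1)}$.

\medskip\noindent\textbf{1. Peeling.} Draw independent variables $U_{v,j}$, uniform in $[1,2]$. Put $S_j=V$ when $2^j\ge|V|$, and for decreasing $j\ge0$ let
\[
S_j=\{v\in S_{j+1}:\ v\text{ has at most }U_{v,j}2^j\text{ neighbours in }S_{j+1}\}.
\]
For $0\le i\le I$, \emph{band} $i$ is the set $B_i=S_{k_{i+1}}\setminus S_{k_i}$. We put $B_{I+1}=\emptyset$.

\medskip\noindent\textbf{2. Linking.} Distinct nodes $u\in B_i$ and $v\in B_i\cup B_{i+1}$ are \emph{linked} if they have at least $m$ common neighbours in $B_i$. Let $A_I=B_I$, and for $i<I$ let $A_i$ be the set of nodes of $B_i$ linked to a node of $A_{i+1}$. The nodes of $\bigcup_iA_i$ are \emph{rooted}, and those of $A_0$ are the \emph{landmarks}. Let $\Gamma$ be the graph of links between rooted nodes.

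\medskip\noindent\textbf{3. Ordering.} Choose a uniformly random rooted node $s$. Delete from $\Gamma$ the nodes within $n^{1/10}$ steps of $s$, and let $\Gamma^\circ$ be the largest remaining component. Choose $s^\circ\in\Gamma^\circ$ at random among the nodes linked to a deleted node. Give each node of band $i$ the cost $M_i^q$. Let $H(v)$ be the least total cost of a path from $s^\circ$ to $v$ in $\Gamma^\circ$, and put $H(v)=0$ for $v\notin\Gamma^\circ$. For rooted $v$, set
\[
\tilde x_v=\frac n{|A_0|}\,\big|\{a\in A_0:H(a)<H(v)\}\big| .
\]

\noindent\textbf{4. Placement.} If a node $v$ has landmarks among its neighbours, let $\hat x_v$ be a \emph{median} of their points $\tilde x_a$, that is, a minimiser of $y\mapsto\sum_a|\tilde x_a-y|$ on $\TT$. We take it among these points, which is possible because the sum is concave between consecutive ones. Otherwise, find a path in $G$ from $v$ to a rooted node $a$ with the least sum of degrees, and let $\hat x_v=\tilde x_a$. In both cases $\hat x_v=\tilde x_a$ for a rooted node $a$, the \emph{anchor} of $v$. Finally, $\hat r_v$ is $R-2\log\deg(v)$, truncated to $[0,R]$.

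\medskip
Any value left undefined is set to $0$. The graph has $O(n)$ edges in expectation. The links are found by listing the paths of length two in $G[S_{k_{I+1}}]$, whose maximum degree is at most $2M_{I+1}=n^{o(1)}$. The rest consists of $O(\log n)$ rounds of peeling, sorting, and a bounded number of shortest path computations. This gives the announced running time.

The purpose of Step 1 is the following. Step 3 measures lengths by counting landmarks, so their number in a half circle must fluctuate by only $O(\sqrt n)$. The largest hub, however, raises the degrees of about $n^{1/(2\al)}\gg\sqrt n$ nodes~\cite{Gas}, and a selection by degree would inherit this fluctuation. Peeling removes a hub long before the landmarks are chosen, and we shall see that its influence dies out in between.

\section{Regularity Estimates}\label{sec:reg}

Let $\eta=\al-1/2$ and $\ell_i=M_i^{1+\al}$. Fix a small constant $c_1$ and a large constant $C_1$. A node $v$ is \emph{$j$-regular} if it satisfies the following.
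\begin{itemize}
\item[(R1)] If $w_v\le c_12^j$, then $\deg(v)\le2^j$.
\item[(R2)] If $w_v\ge C_12^j$, then $v$ has at least $2^{j+2}$ neighbours of degree at most $2^j$.
\item[(R3)] If $w_v\le C_12^{j+1}$, then $v$ has at most $2^{(1-\eta)j}$ neighbours of weight larger than $c_12^j$.
\end{itemize}
A node has \emph{type} $i$ if its weight lies between $\sqrt{M_iM_{i+1}}$ and twice that value. A point $x\in\TT$ is \emph{$k$-good} if, for every $j\ge k$, all nodes within $2^{j^2}$ of $x$ are $j$-regular, and if, for every $i\le I$ with $k_i\ge k$, the following hold inside the window of radius $2^{k_i^2}$ around $x$.
\begin{itemize}
\item[(D1)] Every arc of length $\ell_i$ contains two nodes of type $i$.
\item[(D2)] Any two nodes of weight larger than $c_1M_i$ at distance at most $2\ell_{i+1}$ have $m+1$ common neighbours of type $i$ in the window.
\end{itemize}
These notions do not involve the variables $U_{v,j}$.

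\begin{lem}\label{lem:good}
Plant at most $30k$ nodes and prescribe the edges between them arbitrarily. A given point is $k$-good with probability at least $1-\ep_k$, where $\ep_k=C\exp(-2^{ck})$ and $c,C$ do not depend on $k_0$.
\end{lem}

\begin{proof}
We may assume that $k$ is large. A window of radius $2^{j^2}$ contains $2^{O(j^2)}$ nodes and pairs of nodes in expectation. It therefore suffices to show that each condition at scale $j$ (with $j=k_i$ for (D1) and (D2)) fails with probability at most $\exp(-2^{cj})$ for a given node, pair or arc.

Planted nodes contribute $O(k)$ to each count. By~\eqref{eq:means}, the remaining counts in (R1) and (R3) are Poisson with means at most $Cc_12^j\le2^{j-2}$ and $C2^{(1-2\eta)j}$, so Chernoff's bound applies. For (R2), the neighbours of weight at most $2$ within distance $\nu C_12^j/12$ have mean number at least $cC_12^j\ge2^{j+3}$, and we apply (R1) to all the nodes of that arc.

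An arc of length $\ell_i/2$ contains a Poisson number of nodes of type $i$, with mean at least $cM_i^{1+\al-2\al-4\delta}=cM_i^{6\delta}$. Covering the window by such arcs gives (D1). For (D2), take such an arc in the window, next to one of the two nodes. Since $3\ell_{i+1}\le3M_i^{2-6\delta}\le\nu c_1M_i^2/12$, each of its nodes of type $i$ is adjacent to both with probability at least $1/4$.
\end{proof}

\begin{lem}\label{lem:conseq}
Suppose that $x$ is $k$-good in $G$. The following hold when the algorithm is run on $G$, and also when it is run on $G$ with any one node deleted.
\begin{itemize}
\item[(a)] If $j\ge k$ and $|x_v-x|\le2^{j^2}$, then $\ w_v\le c_12^j\Rightarrow v\in S_j\Rightarrow w_v<C_12^j$.
\item[(b)] Let $i\le I$ and $k_i\ge k$. In the window of radius $2^{k_i^2}$, the nodes of type $i$ belong to $B_i$, and distinct nodes $u\in B_i$, $v\in B_i\cup B_{i+1}$ at distance at most $2\ell_{i+1}$ are linked. In the window of half that radius, every node of $B_i$ is rooted.
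\end{itemize}
\end{lem}

\begin{proof}
A node of degree at most $2^j$ belongs to $S_j$. A node with $2^{j+2}-1$ neighbours of that kind does not. This proves (a). As $k_0$ is large, (a) shows that nodes of type $i$ lie in $B_i$ and that nodes of $B_i\cup B_{i+1}$ have weight larger than $c_1M_i$. The claim about links then follows from (D2). Finally, given $v\in B_i$, use (D1) to choose for each $i<j\le I$ an undeleted node of type $j$ within $\ell_j$ of $v$. These nodes form a chain of links from $v$ to $B_I$.
\end{proof}

The \emph{arc} of a link is the shorter arc between its ends. We call $x$ \emph{$k$-clean} if it is $k$-good and, for every $j\ge k$, any two nodes of $S_j$ that lie within $2^{Qj}$ of $x$ and have $m$ common neighbours in $S_j$ are at distance at most $2^{4j}$.

\begin{lem}\label{lem:clean}
With at most two planted nodes, a given point $x$ is $k$-clean with probability at least $1-C2^{-k}$. In that case, for every $i\ge0$ with $k_{i+1}\ge k$, a link between nodes of bands at most $i$ whose arc comes within $M_{i+1}^Q/2$ of $x$ has length at most $M_{i+1}^4$.
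\end{lem}

\begin{proof}
Assume that $k\ge Q$ and that $x$ is $k$-good, and fix $j\ge k$. The nodes of $S_j$ within $2^{Qj}$ of $x$ have weight below $C_12^j$. By Lemma~\ref{lem:good}, all their neighbours are $j$-regular, except with probability $C2^{(Q+1)j}\ep_j$. Those neighbours that lie in $S_j$ then have weight below $C_12^j$ as well.

Consider two nodes of weight below $C_12^j$ at distance more than $2^{4j}$. Any third node is at distance at least $2^{4j-1}$ from one of them. By~\eqref{eq:kernel} and~\eqref{eq:means}, the number of their unplanted common neighbours of weight below $C_12^j$ is Poisson with mean at most $C2^j\cdot2^{2j}/2^{4j}=C2^{-j}$. The expected number of offending pairs is thus at most $C2^{2Qj}2^{-(m-2)j}=C2^{-j}$. Summing over $j$ proves the first claim.

For the second, take the least $j\ge k_{i+1}$ such that both ends lie within $2^{Qj}$ of $x$. The length is at most $2^{4j}$. If $j>k_{i+1}$, it is also at least $2^{Q(j-1)}/2$, which is impossible.
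\end{proof}

\section{Fluctuations of the Landmarks}\label{sec:fluct}

The next proposition is the core of the analysis. Its bound is uniform in the weight of the added node, although that node may have polynomially many neighbours.

\begin{prop}\label{prop:stab}
Let $G$ have at most one planted node, and let $G'$ be obtained by planting a further node $z$. Run Steps 1 and 2 on both graphs with the same variables $U_{v,j}$, and mark with a prime the objects of $G'$. Then
\[
\E\Big[\Big(\sum_{v\in A_0\sd A_0'}w_v\Big)^2\Big]\le C .
\]
\end{prop}

\begin{proof}
Let $\Delta_j=S_j\sd S_j'$ be the set of discrepancies after round $j$, and let $N_j=\Delta_j\setminus\Delta_{j+1}$ be the set of new ones. Round $h$ is \emph{calm} if $\Delta_h\subset\{z\}$. A node of $N_j$ lies in $S_{j+1}\cap S'_{j+1}$ and has a neighbour in $\Delta_{j+1}$. Consequently,
\begin{equation}\label{eq:reach}
\begin{gathered}
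\text{if $h$ is calm and $j\le h$, each node of $\Delta_j$ is joined to $z$}\\
\text{by a path of length at most $h-j$ inside $S_h'$.}
\end{gathered}
\end{equation}
Given $G'$ and the earlier rounds, the events $\{v\in N_j\}$ for $v\in S_{j+1}\cap S'_{j+1}$ are independent. Since the threshold of $v$ is uniform in an interval of length $2^j$, their probabilities are at most
\begin{equation}\label{eq:flip}
2^{-j}\,\big|\{\text{neighbours of $v$ in }\Delta_{j+1}\}\big| .
\end{equation}

\step{First step: The discrepancies grow at most exponentially}
A node of $\Delta_{j+1}$ has at most $2^{j+2}$ neighbours in $S_{j+1}\cap S'_{j+1}$. So $|N_j|$ is conditionally a sum of independent Bernoulli variables with mean at most $4|\Delta_{j+1}|$. After a calm round $h$, we have $|\Delta_j|\le1+\sum_{j\le j'<h}|N_{j'}|$, and the fourth moment of the right-hand side grows by at most a constant factor in each round. With $Y_h=1+\sum_{j<h}|N_j|$, this gives
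\begin{equation}\label{eq:growth}
\E\big[Y_h^4\,\mathbf 1_{\{h\text{ is calm}\}}\big]\le C^h .
\end{equation}

\step{Second step: The surroundings of $z$ are good}
Let $Z_k$ be the set of nodes reached from $z$ by a path in $G'$ of length at most $20k$ whose nodes, except possibly the last, lie in $S_{8k}\cup S'_{8k}$. Let $\mathcal E_k$ be the event that the position of every node of $Z_k$ is $k$-good in $G'$. If $\mathcal E_k$ fails, take a shortest such path to a node whose position is not $k$-good. By Lemma~\ref{lem:conseq}(a), its other nodes have weight below $C_12^{8k}$. We count these paths using~\eqref{eq:means}, and apply Lemma~\ref{lem:good} with the path planted. We obtain
\begin{equation}\label{eq:zone}
\PP(\mathcal E_k^c)\le(C2^{8k})^{20k}\ep_k\le C2^{-k^2}.
\end{equation}

\step{Third step: The discrepancies die out}
Let $\mathcal C_k$ be the event that some round in $[k,2k)$ is calm. We claim that
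\begin{equation}\label{eq:die}
\PP(\mathcal C_{2k}\cap\mathcal E_k\cap\mathcal C_k^c)\le C2^{-ck^2}.
\end{equation}
Fix $h\in[2k,4k)$, and condition on $G'$ and on the rounds $j\ge h$. This determines whether $h$ is calm and whether $\mathcal E_k$ holds. Suppose that both are true.

For $k\le j<h$, the nodes of $\Delta_{j+1}$ and their neighbours lie in $Z_k$, by~\eqref{eq:reach}. By Lemma~\ref{lem:conseq}(a), the former have weight below $C_12^{j+1}$, and only neighbours of weight above $c_12^j$ can enter $N_j$. By (R3) and~\eqref{eq:flip}, the conditional mean of $|N_j|$ is therefore at most $2^{-\eta j}|\Delta_{j+1}|$.

Reveal the thresholds of the rounds $h-1,\dots,k$ one at a time. As long as fewer than $k$ new discrepancies have appeared, we have $|\Delta_{j+1}|\le k$, so the conditional probability that one more appears in these rounds is at most $4k^22^{-\eta k}$.

Let $b$ be an integer with $c_12^b\ge C_1$. For $j\ge k$, a node of $N_{j'}$ with $j+b\le j'<h$ has weight above $C_12^j$ and cannot belong to $\Delta_j$. Hence, if a round $j\in[k,2k)$ is not calm, then $N_{j'}\neq\emptyset$ for some $j'<h$ in $[j,j+b)$. So $\mathcal C_k^c$ requires at least $k/b$ new discrepancies. For large $k$ this has probability at most $(4k^22^{-\eta k})^{k/b}$. Summing over $h$ proves~\eqref{eq:die}.

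Let $K\ge k_0$ be the least power of two such that $\mathcal C_k\cap\mathcal E_k$ holds for all powers of two $k\ge K$. All sufficiently high rounds are calm, so $K$ is almost surely finite, and~\eqref{eq:zone} and~\eqref{eq:die} give
\begin{equation}\label{eq:K}
\PP(K=k)\le C2^{-ck^2}.
\end{equation}

\step{Fourth step: From bands to landmarks}
Let $\Theta_i=A_i\sd A_i'$ and $\Xi_i=B_i\sd B_i'\subset\Delta_{k_i}\cup\Delta_{k_{i+1}}$, so that $\Theta_I=\Xi_I$. Let $i<I$ and suppose that $v\in A_i\setminus A_i'$. Then $v$ is linked in $G$ to some $u\in A_{i+1}$. Either $u\in\Theta_{i+1}$, or one of $v$ and the $m$ common neighbours lies in $\Xi_i$. The case $v\in A_i'\setminus A_i$ is symmetric. Thus
\begin{equation}\label{eq:two}
\begin{gathered}
\text{each node of $\Theta_i$ is within two steps of $\Xi_i\cup\Theta_{i+1}$}\\
\text{in $G[S_{k_{i+2}}]$ or in $G'[S'_{k_{i+2}}]$.}
\end{gathered}
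\end{equation}

We show by downward induction that $\Theta_i\subset\Xi_i$ whenever $k_i\ge K$. Let $k\ge K$ be the power of two with $k\le k_i<2k$, so that $k_{i+2}<4k$. There is a calm round in $[4k,8k)$. By~\eqref{eq:reach}, \eqref{eq:two} and the induction hypothesis, $\Theta_i\subset Z_k$. By Lemma~\ref{lem:conseq}(b), a node of $Z_k\cap B_i\cap B_i'$ is rooted in both graphs. Hence $\Theta_i\subset\Xi_i$.

Let $i_*$ be the first index $i\le I$ with $k_i\ge K$, or $I$ if there is none. Then $\Theta_{i_*}\subset\Xi_{i_*}$ and $k_{i_*+1}<2K$. Take a calm round $h\in[2K,4K)$. We have $|\Xi_i|\le Y_h$ for $i\le i_*$. The graphs in~\eqref{eq:two} have maximum degree at most $2M_{i+2}$, and the $k_i$ grow geometrically, so
\[
|\Theta_0|\le Y_h\prod_{i<i_*}\big(CM_{i+2}^2\big)\le2^{CK}Y_h .
\]
Moreover, $\Theta_0\subset Z_K$ by~\eqref{eq:reach} and~\eqref{eq:two}, so its nodes have weight below $C_12^{8K}$. By the Cauchy--Schwarz inequality and~\eqref{eq:growth}, the expectation in the statement is at most $\sum_k\sum_{h<4k}2^{Ck}C^{h/2}\,\PP(K=k)^{1/2}$. This is bounded, by~\eqref{eq:K}.
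\end{proof}

Let $\rho(w)$ be the probability that a single planted node of weight $w$ is a landmark. The landmarks have intensity $\rho(w)\,dx\,\omega_n(dw)$. As $k_0$ is large, Lemmas~\ref{lem:good} and~\ref{lem:conseq}(b) give $\rho\ge1/2$ on the weights of type $0$.

\begin{cor}\label{cor:var}
Without planted nodes, every bounded measurable function $f$ satisfies
\[
\operatorname{Var}\sum_{a\in A_0}f(x_a,w_a)\le C\sup_{w}\frac1w\int_\TT f(x,w)^2\,dx .
\]
With at most two planted nodes, $|A_0|\ge cn$ with high probability, and every deterministic arc $J$ of length $|J|$ satisfies
\begin{equation}\label{eq:count}
\frac n{|A_0|}\,\big|\{a\in A_0:x_a\in J\}\big|=|J|+\OP\big(\sqrt{1+|J|}\big).
\end{equation}
\end{cor}

\begin{proof}
We use a Poincar\'e inequality for random connection models (compare~\cite{LNS}), and recall its short proof. Let $\Phi_N$ be the sum for a graph on $N$ independent nodes. Attach to each node its thresholds and the uniform variables deciding its edges to the earlier nodes. The Efron--Stein inequality gives $\operatorname{Var}\Phi_N\le N\,\E(\Phi_N-\Phi_{N-1})^2$. If $N$ is Poisson with mean $n$, we also have $\operatorname{Var}g(N)\le n\,\E(g(N+1)-g(N))^2$ for any $g$ (see~\cite[Chapter 3]{BLM} for both facts). The total variance is therefore at most
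\[
2\int\E\Big[\Big(\sum_{v\in A_0\sd A_0'}|f(x_v,w_v)|\Big)^2\Big]\,dx_z\,\omega_n(dw_z).
\]
Write $\Theta=A_0\sd A_0'$ when $x_z=0$. By rotation invariance and the Cauchy--Schwarz inequality, the integral over $x_z$ is at most $\E[|\Theta|\sum_{v\in\Theta}\int f(x,w_v)^2dx]$. The variance bound follows from Proposition~\ref{prop:stab}.

For the other claims, apply Chebyshev's inequality with $f=1$ and with $f=\mathbf 1_J(x)-|J|/n$. The second sum has mean zero. By Proposition~\ref{prop:stab}, planting two nodes changes only $\OP(1)$ landmarks.
\end{proof}

\section{Ordering of the Landmarks}\label{sec:order}

\begin{prop}\label{prop:order}
With at most two planted nodes, there are a random sign $\sigma$ and a random map $F:\TT\to\TT$, determined by the embedded graph and the run of the algorithm, such that $\sigma F$ preserves the cyclic order and the following hold for deterministic $x,x'$ and $J$.
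\begin{itemize}
\item[(a)] $F(x')-F(x)=\sigma(x'-x)+\OP(\sqrt{1+|x'-x|})$.
\item[(b)] For fixed $t$, the maximum of $|\tilde x_v-F(x)|$ over the rooted nodes $v$ of band at most $t$ with $|x_v-x|\le t$ is $\OP(1)$.
\item[(c)] Let $J$ be an arc of length at most $3n/4$, and let $F(J)$ be the corresponding arc between the images of its ends. The conditions $x_a\in J$ and $\tilde x_a\in F(J)$ are equivalent for all but $\OP(1)$ landmarks $a$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\lambda=n^{1/40}$. We work on the following event, which has high probability. All integer points are $k_I$-good; $|A_0|\ge cn$; every arc of length $L\ge n^{1/10}$ contains at most $2L$ nodes; and every link has length at most $\lambda$. The last property holds as soon as the point $0$ is $\lceil Q^{-1}\log_2n\rceil$-clean, because $Q>160$.

Consider two rooted nodes of bands at most $h$, at the ends of an arc. A \emph{standard path of height $h$} between them climbs from each of them to $A_h$, one band at a time, and joins the two nodes so reached through nodes of type $h$, spaced at most $2\ell_h$ apart along the arc. By (D1) and Lemma~\ref{lem:conseq}(b), it always exists for $h=I$. It also exists for $k_h\ge k$ if it stays within $2^{k_h^2}/2$ of a $k$-good point.

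\step{First step: Cutting the circle}
A standard path of height $I$ along an arc of length $L$ has at most $L+3I\lambda$ nodes and stays within $I\lambda$ of the arc. So $\Gamma$ is connected, and Step 3 deletes every rooted node within $\lambda$ of $x_s$. Hence no remaining link passes over $x_s$. On the other hand, all deleted nodes are within $n^{1/10}\lambda=n^{1/8}$ of $x_s$.

Call \emph{bulk} the set of points farther than $2n^{1/8}$ from $x_s$. Standard paths connect all the rooted nodes of the bulk after the deletion. There are only $O(n^{1/8})$ other nodes, so the component they lie in is $\Gamma^\circ$. The node $s^\circ$ is outside the bulk. For the rest of the proof we identify $\TT$ with $[0,n)$, with $x_s=0$ and with the orientation $\sigma$ for which $x_{s^\circ}\le2n^{1/8}$.

We claim that for $a,b\in\Gamma^\circ$,
\begin{equation}\label{eq:far}
x_b-x_a\ge n^{1/6}\quad\Longrightarrow\quad H(a)<H(b).
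\end{equation}
A cheapest path to $b$ contains a node $u$ within $2n^{1/8}$ of $a$ in $[0,n)$. Both $u$ and $a$ reach the bulk in $\Gamma^\circ$ through $O(n^{1/8})$ nodes, and can then be joined by a standard path. Therefore $H(a)\le H(u)+n^{1/8+o(1)}$. But $H(b)\ge H(u)+n^{1/6}/(2\lambda)$, and $1/6-1/40>1/8$. This proves~\eqref{eq:far}.

\step{Second step: Cheapest paths avoid the high bands}
Let $x$ be $k$-clean and at distance at least $n^{1/3}$ from $x_s$ in $\TT$. Put $L_j=M_j^{Q-1}$. Fix $i\ge0$ with $k_i\ge k$ and $L_i\le n^{1/4}$; we allow $i>I$. Let $b$ be a rooted node of band at most $i$ within $L_i$ of $x$, and fix a cheapest path to $b$. We claim that for $j>i$, the path has no node of band $j$ within $L_j$ of $x$.

Otherwise, take such a node $u$ with $j$ maximal. It is not an end of the path. By Lemma~\ref{lem:clean}, its two neighbours $u^\pm$ on the path are within $M_{j+2}^4\le M_j^5$ of $u$, hence within $L_{j+1}$ of $x$. By maximality, their bands are $j-1$ or $j$. By (D1) and Lemma~\ref{lem:conseq}(b), we can replace $u$ by a chain of at most $3M_j^5$ rooted nodes of type $j-1$, all in the bulk. As $q\delta/(1+\delta)\ge6$, the chain costs at most
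\[
3M_j^5M_{j-1}^q\le3M_j^{q-1}<M_j^q ,
\]
which is a contradiction.

Now take a link of the path whose arc meets $[x-L_i,x+L_i]$, and let $j$ be the higher of the bands of its ends. If $j>i$, Lemma~\ref{lem:clean} places the end of band $j$ within $L_i+M_j^5\le L_j$ of $x$, which we have excluded. So both ends have band at most $i$, and the link has length at most $M_i^5$.

\step{Third step: Comparing two nodes}
In the same setting, let $a$ be another rooted node of band at most $i$ within $L_i$ of $x$. We claim that
\begin{equation}\label{eq:near}
x_b-x_a>M_i^{q+11}\quad\Longrightarrow\quad H(a)<H(b).
\end{equation}
Let $u$ be the last node of the path with $x_u\le x_a$. By the second step, $u$ has band at most $i$ and is within $M_i^5$ of $a$, and the path needs more than $M_i^{q+6}$ further links to cover $[x_a,x_b]$. So $H(b)>H(u)+M_i^{q+6}$. A standard path of height $\min(i,I)$ from $u$ to $a$ climbs by links of length at most $M_i^5$, by Lemma~\ref{lem:clean}. It thus stays in the bulk and has at most $M_i^6$ nodes, each costing at most $M_i^q$. So $H(a)\le H(u)+M_i^{q+6}$, which proves~\eqref{eq:near}.

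It follows that for each $t$ there is a constant $\Lambda=\Lambda(k,t)$ such that, for all $a,b\in\Gamma^\circ$ of bands at most $t$,
\begin{equation}\label{eq:sorted}
x_a\le x+t,\quad x_b\ge x-t,\quad x_b-x_a\ge\Lambda\quad\Longrightarrow\quad H(a)<H(b).
\end{equation}
Indeed, let $L=x_b-x_a$. If $L\ge n^{1/6}$, use~\eqref{eq:far}. Otherwise take the least $i$ with $L_i\ge2L$. For large $\Lambda$ we have $i\ge t$, $k_i\ge k$ and $L_i\le(2L)^{1.1}\le n^{1/4}$. Both nodes are within $L_i$ of $x$, and $L>L_{i-1}/2>M_i^{q+11}$, so~\eqref{eq:near} applies.

\step{Fourth step: Conclusion}
Let $N_*$ be the number of landmarks outside $\Gamma^\circ$ that lie in $[n/2,n)$, and define
\[
F(x)=\frac n{|A_0|}\big(N_*+|\{a\in A_0:x_a<x\}|\big).
\]
Modulo $n$, the increment of $F$ along any arc is $n/|A_0|$ times the number of landmarks in that arc. So (a) is~\eqref{eq:count}.

Since $s$ is uniform among at least $cn$ nodes, a deterministic point $x$ satisfies the assumptions of the second step with probability at least $1-C2^{-k}-o(1)$. For such $x$, the number $|A_0|F(x)/n$ counts the landmarks outside $\Gamma^\circ$, for which $H=0$, together with those of $\Gamma^\circ$ to the left of $x$. By~\eqref{eq:sorted}, a node $v$ as in (b) is correctly compared with every landmark of $\Gamma^\circ$ farther than $\Lambda+t$ from $x$. There are $\OP(1)$ nodes closer than that, which proves (b). Likewise, the landmarks of $\Gamma^\circ$ to the left of $x-\Lambda$ satisfy $\tilde x_a<F(x)$, and those to the right of $x+\Lambda$ satisfy $\tilde x_a\ge F(x)$. Applying this at both ends of $J$, with $F(J)$ taken half-open, proves (c).
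\end{proof}

Linked nodes are connected in $G$. The proof therefore also shows that the largest component of $G$ has at least $cn$ nodes with high probability.

\section{Placement of the Nodes (Proof of Theorems~\ref{thm:local} and~\ref{thm:global}(a))}\label{sec:place}

\begin{prop}\label{prop:place}
Plant at most two nodes, and let $z$ be one of them, of weight $w\le n^{1-\gamma}$. On the event that $z$ is attached, $\hat x_z=F(x_z)+\OP(\sqrt w)$.
\end{prop}

\begin{proof}
We take $x_z=0$ and fix an error probability $\ep$. The first step treats the weights above a constant $w_0=w_0(\ep)$. The other two treat $w\le w_0$.

\step{First step: Large weights}
We argue for $\sigma=1$, the other case being symmetric. Let $\mathcal N$ be the set of landmarks adjacent to $z$. Define a measure on $\TT$ by
\[
\mathfrak m(J)=\int_J\int p\big(z,(x,w')\big)\,\rho(w')\,\omega_n(dw')\,dx .
\]
It is symmetric about $0$. By~\eqref{eq:kernel} and~\eqref{eq:means}, its density is at least $c$ on $[-cw,cw]$ and at most $Cw/|x|$ everywhere, its total mass is at most $Cw$, and its mass outside $[-L,L]$ is at most $Cw(w/L)^\kappa$.

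Count the landmarks of the unplanted graph that lie in an arc $J$ and are adjacent to $z$. The mean is $\mathfrak m(J)$. Given the unplanted graph, the edges at $z$ are independent, so the conditional variance has mean at most $Cw$. The conditional mean has variance at most $Cw$, by Corollary~\ref{cor:var} with $f=\mathbf 1_J\,p(z,\cdot)$. Propositions~\ref{prop:stab} and~\ref{prop:order}(c) now give
\begin{equation}\label{eq:nbrs}
|\mathcal N|=\mathfrak m(\TT)+\OP(\sqrt w),\qquad|\{a\in\mathcal N:\tilde x_a\in F(J)\}|=\mathfrak m(J)+\OP(\sqrt w).
\end{equation}

In any metric space, if nine tenths of a finite family of points lie within $L$ of some point, then every median lies within $3L$ of that point, by the triangle inequality. For $w\ge w_0$, applying~\eqref{eq:nbrs} to $J=[-Cw,Cw]$ therefore shows that, outside an event of arbitrarily small probability, $\mathcal N\ne\emptyset$ and $\hat x_z=F(0)+\OP(w)$.

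We improve this bound. Suppose that $\hat x_z=F(0)+\OP(e)$ for some deterministic $e\le w$, and put $e'=\sqrt w+ew/n$. By Proposition~\ref{prop:order}(a), the antipode of $\hat x_z$ lies with probability close to $1$ in $F(J_*)$, where $J_*$ is centred at $n/2$ and its length is a large multiple of $e+\sqrt n$. By~\eqref{eq:nbrs}, the arc $F(J_*)$ contains $\OP(e')$ of the points $\tilde x_a$, $a\in\mathcal N$.

Let $u=te'$ for a large constant $t$. We have $u\le cw$ if $w_0$ and $n$ are large. By~\eqref{eq:nbrs} and the symmetry of $\mathfrak m$, the arc $F([-n/2,u])$ contains at least $|\mathcal N|/2+cu-\OP(\sqrt w)$ of the points. If $\hat x_z$ lay beyond $F(u)$, the open half circle behind $\hat x_z$ would thus contain more than half of them. Moving $\hat x_z$ backwards would then decrease the sum of distances, which is impossible. The same argument applies on the other side, so $\hat x_z=F(0)+\OP(e')$.

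Since $w/n\le n^{-\gamma}$, after $\lceil1/\gamma\rceil$ iterations we reach $\OP(\sqrt w)$. The constants used depend only on $\ep$ and $\gamma$, and $w_0$ is chosen last.

\step{Second step: A node of bounded weight is close to a rooted node}
Let $w\le w_0$ and $W=4^k$, with $k$ large. In this step, $o_k(1)$ denotes a quantity that tends to $0$ as $n\to\infty$ and then $k\to\infty$. Explore from $z$ the unplanted nodes of weight below $W$, revealing the neighbours of one node at a time. Stop when $W^4$ nodes have been processed or the exploration ends.

At each stage the undiscovered nodes form a Poisson process of at most the original intensity. By~\eqref{eq:means}, there is a constant $C_2$ such that, with probability $1-o_k(1)$, all processed nodes and all their unplanted neighbours lie within $W^{C_2}$ of $0$. With probability $1-o_k(1)$, moreover, the point $0$ is $k$-good, each unit arc of this window contains at most $W$ nodes, and its unplanted nodes have weight at most $W^{2C_2}$.

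If the exploration ends early and $z$ is attached, some processed node has an unplanted neighbour of weight at least $W$. Otherwise, the processed nodes meet at least $W^3$ arcs of a fixed partition of the window into unit arcs. The nodes of weight at least $W$ are independent of the exploration, so by~\eqref{eq:weights} and~\eqref{eq:kernel} such a neighbour exists with probability at least $1-\exp(-cW^{3-2\al})$.

By Lemma~\ref{lem:conseq}, this neighbour belongs to a band $i\le I$ with $k_i\ge k$, and it is rooted. By (R1), the degrees along the path leading to it are at most $CW^{2C_2}$. Hence there is a constant $t$ such that, except with probability $\ep$, an attached node $z$ is joined to a rooted node by a path whose degrees sum to at most $t$.

\step{Third step: Locating the anchor}
Outside this exceptional event, the anchor of $z$ is either a landmark adjacent to $z$ or the end of a path whose degrees sum to at most $t$. Its band is at most $t$, because a node of band $i$ has degree larger than $M_i$.

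For large $j$, a node of weight at least $C_12^j$ that is a landmark or has degree at most $t$ is not $j$-regular. Counting paths up to their first such node, we see that the path to the anchor contains one with probability at most $(C2^j)^t\ep_j$. Fix $j$ so that this is below $\ep$. By~\eqref{eq:kernel} and~\eqref{eq:means}, the expected number of paths from $z$ with at most $t$ edges, with all weights below $C_12^j$ and with an edge longer than $L$, tends to $0$ as $L\to\infty$, uniformly in $n$. So the anchor is within $\OP(1)$ of $0$, and Proposition~\ref{prop:order}(b) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The first part of~\eqref{eq:main} follows from Propositions~\ref{prop:place} and~\ref{prop:order}(a). The second holds because $\deg(z)$ differs by at most $1$ from a Poisson variable with mean between $cw$ and $Cw$. Put $X=\max(D,ww')$ and $\hat X=\max(|\hat x_z-\hat x_{z'}|,ww')$. Both are at least $1$, and $\hat X=X+\OP(\sqrt X)$, so $\log\hat X=\log X+\OP(1)$. Together with the bound on the radii and Lemma~\ref{lem:kernel}, this gives~\eqref{eq:dist}.
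\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(a)]
In terms of positions, take $g(y)=\sigma(y-F(0))$. For a single planted node $z$ with law $\mu_n$, the same two propositions give $g(\hat x_z)=x_z+\OP(\sqrt n)$ on the event that $z$ is in the largest component, and $\hat r_z=r_z+\OP(1)$. By the Mecke formula, the expected number of exceptional nodes is at most $\ep^2n$ when $C$ is large. Markov's inequality concludes the proof.
\end{proof}

\section{Lower Bounds (Proof of Theorems~\ref{thm:lower} and~\ref{thm:global}(b))}\label{sec:lower}

At positive temperature we either move one node or deform the circle slowly, as in arguments of Mermin--Wagner type. We use repeatedly that the total variation distance is at most a constant times the Hellinger distance, whose square is subadditive over products and at most the $\chi^2$ divergence.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
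Let $s=D'-D$. Suppose first that $\max(w,w')\ge D$, say with $w\ge w'$. We move $z$ by $s$ and keep all other nodes fixed. For another node $v$, at hyperbolic distance $d$ from $z$, write $p(z,v)=1/(1+Y^\beta)$ with $Y=e^{(d-R)/2}\ge\zeta$, as in Lemma~\ref{lem:kernel}. By~\eqref{eq:cos}, $\sinh(d/2)$ is a Lipschitz function of $x_z$ with constant $\pi e^{(r_z+r_v)/2}/(2n)$. Hence $|\partial Y/\partial x_z|\le\pi/(\nu ww_v)$. The Fisher information about $x_z$ in the pair $\{z,v\}$ is therefore
\[
\frac{\beta^2Y^{\beta-2}}{(1+Y^\beta)^2}\Big(\frac{\partial Y}{\partial x_z}\Big)^2\le\frac{C\min(\zeta^{\kappa-1},\zeta^{-2})}{(ww_v)^2}.
\]
Its integral over $v$ is at most $C/w$. So the edges between $z$ and the unplanted nodes contribute at most $Cs^2/w$ to the expected squared Hellinger distance. The probability of the edge $\{z,z'\}$ changes by at most $C|s|/w$. Thus $\dTV\le C|s|/\sqrt w$.

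Suppose now that $D>\max(w,w')$. We may assume $|s|\le D/2$, as the bound is trivial otherwise. Take $x_z=0$ and $x_{z'}=D$. Let $\varphi$ be the homeomorphism of $\TT$ that is the identity outside $[0,2D]$, is linear on $[0,D]$ and on $[D,2D]$, and sends $D$ to $D'$. Then $P_{D'}$ is obtained by sampling the nodes with intensity $\varphi'(x)\,dx\,\omega_n(dw)$ and computing the connection probabilities after applying $\varphi$.

The change of intensity has relative entropy $O(s^2/D)$. The map $\varphi$ multiplies distances in $\TT$ by $e^{O(|s|/D)}$. By~\eqref{eq:cos}, it does the same to $\sinh(d/2)$, so it changes $d$, and the log-odds of each edge, by $O(|s|/D)$. A pair with a node in $[0,2D]$ thus contributes at most $Cp(u,v)s^2/D^2$ to the relative entropy, and the other pairs contribute nothing. The expected number of edges with an end in $[0,2D]$ is $O(D)$. The total is $O(s^2/D)$, and Pinsker's inequality concludes the proof.
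\end{proof}

At zero temperature the edges are deterministic and this argument fails. We use instead a hyperbolic isometry, which preserves all the edges but displaces the boundary of the disc.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Constants may depend on $\ep$, and we may assume $|D-D'|\le\sqrt n$. We discard the nodes of radius below $\log\log n$, since with high probability there are none. For a node $u$ and a radius $r=R+O(1)$, the point of radius $r$ and position $x$ is adjacent to $u$ exactly when $|x-x_u|\le g_u(r)$, where
\[
\sin^2\frac{\pi g_u(r)}n=\frac{\cosh R-\cosh(r-r_u)}{2\sinh r\sinh r_u}.
\]
The right-hand side is $O(e^{-r_u})$ and has bounded logarithmic derivative in $r$. So there is a constant $C_3$ such that
\begin{equation}\label{eq:lip}
g_u\le C_3w_u\qquad\text{and}\qquad|g_u'|\le C_3w_u .
\end{equation}

\step{First step: Translating the disc}
Translate the plane along the geodesic through the origin and $z$. The angle of $z$ stays at $0$, and that of $z'$ moves at speed $\coth r_{z'}\,|\sin\theta_{z'}|\ge c$. So a translation of length $h\le C|D-D'|/n$ brings their distance from $D$ to $D'$, without changing the graph. It changes every radius by at most $h$. By~\eqref{eq:lip}, restoring the radii of $z$ and $z'$ affects the graph with probability $O(h)=o(1)$.

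The intensity of the nodes with respect to hyperbolic area is a multiple $f(r)$ of $\sinh(\al r)/\sinh r$, and $|(\log f)'|\le1$. We extend $f$ beyond $R$ by the same formula. The translated process has intensity $e^{O(h)}f$ on the translated disc, and replacing it by $f$ costs $O(h\sqrt n)$ in total variation.

Both the original disc and the translated one consist of $\{r\le R-h\}$ and a subset of $\{|r-R|\le h\}$, which we call the \emph{rim}. It remains to prove that deleting the nodes of a rim changes the law of the graph by $O(h\sqrt n)$.

\step{Second step: Moving the rim inside}
Use the coordinates $x$ and $y=R-h-r\ge-2h$. Cut $\TT$ into an even number of equal arcs of bounded length, so long that two points with $y\le1$ over distinct non-consecutive arcs are never adjacent. We delete the rim first over the even arcs and then over the odd ones. At each stage, condition on all the nodes outside the boxes $J\times[-2h,1]$ over the arcs concerned. The boxes are then independent, and no edge joins two of them.

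Fix such an arc $J$, and let $\xi$ be the set of unplanted nodes in $J\times[0,1]$. Its intensity is bounded above and below. Let $u$ range over $\xi$, the planted nodes and the nodes we conditioned on. The points $e_u^\pm=x_u\pm g_u(R-h)$ cut $J$ into a number $n_J$ of intervals. Define
\[
\tau(x)=\min\Big(1,\ \min_{u,\pm}\frac{|x-e_u^\pm|}{C_3w_u}\Big).
\]
By~\eqref{eq:lip}, all the points $(x,y)$ with $x$ in a given interval and $|y|<\tau(x)$ have the same neighbours.

If the box contains exactly one node of the rim, move it to $(x',y')$, where $x'$ is uniform in the middle third of its interval and $y'$ is uniform in $(0,\tau(x'))$. If it contains several, delete them. The graph is unchanged unless some box contains two nodes of the rim, or one with $\tau(x)\le2h$. The rim has mass $O(h)$ per unit length, and the set $\{\tau\le2h\}$ has expected total length $O(hn)$. So the graph changes with probability $O(h^2n)=O(h\sqrt n)$.

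\step{Third step: The moved nodes are not detectable}
Let $\psi((x,y),\xi)$ equal $1/\tau(x)$ if $x$ is in the middle third of an interval and $0<y<\tau(x)$, and $0$ otherwise. By the Mecke formula, the modified configuration in the box has density
\[
1+O(h)\Big(1+\sum_{v\in\xi}\psi(v,\xi\setminus\{v\})\Big)
\]
with respect to the law of $\xi$. By the Cauchy--Schwarz inequality and the Mecke formula again, the expected $\chi^2$ divergence is at most
\begin{equation}\label{eq:chi}
Ch^2\Big(1+\E\Big[(|\xi|+1)\int\psi^2\Big]\Big).
\end{equation}
Here $\int\psi^2$ is the integral of $1/\tau$ over the middle thirds. If $x$ lies in the middle third of an interval of length $l$, then $|x-e_u^\pm|\ge\max(l/3,\operatorname{dist}(e_u^\pm,J))$. Hence
\[
\int\psi^2\le Cn_J\Big(1+\sum_{u,\pm}\frac{w_u\,\mathbf 1_{\{\operatorname{dist}(e_u^\pm,J)\le C_3w_u\}}}{1+\operatorname{dist}(e_u^\pm,J)}\Big).
\]
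This bound increases with the set of nodes, so we may evaluate it for the rotation invariant process on $\{r\le R+h\}$. The points $e_u^\pm$ are then uniformly distributed, and $|\xi|$ and $n_J$ have bounded second moments. Planting $u$ raises each of them by at most $2$. The expectation in~\eqref{eq:chi} is therefore at most $C+C\int w\log(2w)\,\omega_n(dw)$, which is bounded because $2\al>1$.

Summing over the $O(n)$ boxes, the expected squared Hellinger distance between the modified configuration and the one without these rim nodes is $O(h^2n)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}(b)]
If more than $\ep n$ nodes are located within angle $cn^{-1/2}$, then at least $\ep^2n^2/2$ ordered pairs have their distance in $\TT$ estimated within $c\sqrt n$. By the Mecke formula, the expected number of pairs with this property is $n^2\pi_n$, where $\pi_n$ is its probability for two planted nodes with independent weights of law $\omega_n$ and distance $D$ uniform in $[0,n/2]$.

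At a cost $O(\ep')$, we restrict to weights at most $1/\ep'$ and to $D\in[\ep'n,(1/2-2\ep')n]$. Fix an integer $N$ and consider the distances $D+3jc\sqrt n$, for $0\le j<N$. The corresponding events of success are disjoint. By Theorem~\ref{thm:lower}, the corresponding laws are within $C_{\ep'}Nc+o(1)$ of $P_D$. Averaging over $j$ and $D$ gives
\[
\pi_n\le O(\ep')+1/N+C_{\ep'}Nc+o(1).
\]
Choosing $\ep'$, then $N$, then $c$, makes this smaller than $\ep^3/2$. Markov's inequality concludes the proof.
\end{proof}

\end{document}
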